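\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cY{\mathcal{Y}}
\def\tH{\tilde H}
\def\tl{\tilde\lambda}

\begin{document}

\title{\bf THE COMPLETE SET OF MULTIPOLE COUPLINGS IN THE ACTION OF AN EXTENDED BODY IN VACUUM GENERAL RELATIVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to all multipole orders and without a weak field approximation, which terms in the action of an extended test body couple to a vacuum gravitational field. Of the infinitely many components of Dixon's moments, exactly 26 decouple: ten of the quadrupole and sixteen of the octupole. Every other combination gives a force and a quantum phase shift, and a single generic spacetime distinguishes all of them up to any given order. We also obtain the part of the action that is quadratic in the curvature, for all multipoles.
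\end{abstract}

\vskip1cm

Newton showed that a spherical body falls like a point, however its mass is spread along the radius. More generally, the Laplace equation removes the traces of all the multipole moments from the Newtonian force and torque. In general relativity, the equations of motion were found to dipole order by Mathisson and Papapetrou \cite{mp}, and to all orders by Dixon \cite{dixon}. Which moments actually enter these equations in empty space has been known only at the lowest orders. Ten of the twenty quadrupole components drop out \cite{harte20}, and Harte and Ramond \cite{hr} recently proved that sixteen of the forty octupole components do so too. They also found that traces of the hexadecapole can contribute, as Amancio, Mosna and Vieira \cite{amv} had seen for spherical bodies. Harte and Ramond considered it likely that some hexadecapole components still decouple, and left their identification open. We know of no classification at this or any higher order.

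The same question arises in quantum interference, where the multipole terms of the action appear as phase shifts. Anandan, Dadhich and Singh \cite{ads} computed these phases from an action that is linear in the gravitational field. Actions for arbitrary fields go back to Bailey and Israel \cite{bi}, and Scheopner and Lichtner \cite{sl} have now put all of Dixon's theory in variational form. But an action written for an arbitrary metric does not show which of its terms survive Einstein's equations. To learn this one must find every linear relation that these nonlinear equations impose on the Taylor coefficients of the metric.

Here we find all such relations. The outcome is that {\it no component of Dixon's hexadecapole, or of any higher moment, decouples in vacuum.} In the weak field action, by contrast, $n^2+n+4$ components of the $2^n$-pole are lost for every $n$. We first recall the action and state the classification. We then solve the field equations to second order for all multipoles, and show that the solutions fill out the available tensors, except at a few low orders which are treated separately. The argument is in the spirit of Calder\'on's observation that products of harmonic functions span a dense set \cite{calderon}. The phase shifts are discussed at the end.

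Let the body have a reference world-line $z(s)$ carrying an orthonormal frame $e_a(s)$, with $e_0$ normal to the hypersurfaces on which the moments are defined. We neglect its own field. In the Riemann normal coordinates $x^a$ determined by $(z,e_a)$, the metric has the Taylor series $\eta+h_2+h_3+\cdots$. Here $h_n$ lies in the space $\cN_n$ of symmetric tensors that are homogeneous polynomials of degree $n$ and satisfy $h_{ab}x^b=0$. This space has dimension $(n-1)(n+2)(n+3)$. A $2^n$-pole {\it coupling} is a linear function on $\cN_n$,
\be
J_n(h)=\frac{1}{2\,n!}\,I^{c_1\dots c_n ab}\,\partial_{c_1}\cdots\partial_{c_n}h_{ab}.
\ee
Dixon's moments obey an additional orthogonality condition, which says that $J_n(h)$ depends only on the values of $h$ at $x^0=0$. Thus they are the couplings that vanish on $x^0\cN_{n-1}$, and they have $(n+2)(3n-1)$ components.\footnote{In Dixon's notation the condition is $J^{0e_2\dots e_{n-2}abcd}=0$ for $n\geq3$ \cite{dixon,hr}. Up to normalization, this tensor is the $(n-2)$th derivative of the linearized curvature of the polynomial $I^{ab}(x)\in\cN_n$, and $J_n(h)=I^{ab}(\partial)h_{ab}$. In this pairing, multiplication by $x^a$ is adjoint to differentiation. So $J_n$ vanishes on $x^0\cN_{n-1}$ exactly when $\partial_0I$ is a symmetrized gradient, that is, when its linearized curvature vanishes.} We treat general couplings as well, since world-line actions are often written without this condition.

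The action, truncated at any order $M$ but exact in the curvature, is
\be\label{action}
{\cal S}=\int\big[L_0(\dot z^a,\Omega^{ab})+U\big]\,ds,\qquad U=\sum_{n=2}^{M}J_n(h_n),
\ee
where $De_b/ds=e_a\Omega^a{}_b$ and all components refer to the body frame. The free Lagrangian $L_0$ and the $J_n$ may depend on $s$ and on internal variables, but not explicitly on the field. Displace the world-line by $\delta z^a$ and Lorentz rotate the frame by $\chi^{ab}$. Then $\delta\dot z^a=D\delta z^a/ds-\chi^a{}_b\dot z^b$ and $\delta\Omega^{ab}=D\chi^{ab}/ds+R^{ab}{}_{cd}\,\delta z^c\dot z^d$. Writing $\delta L_0=p_a\delta\dot z^a-\frac12S_{ab}\delta\Omega^{ab}$ and $\delta U=F_a\delta z^a-\frac12N_{ab}\chi^{ab}$, and integrating by parts, we recover Dixon's equations, as in \cite{bi,sl}:
\be
\frac{Dp_a}{ds}=-\frac12R_{abcd}\,\dot z^bS^{cd}+F_a,\qquad
\frac{DS_{ab}}{ds}=2p_{[a}\dot z_{b]}+N_{ab}.
\ee
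The force is $F_a={\cal D}_aU$, where ${\cal D}_a$ is the derivative along $e_a$ with the frame parallel transported.

By vacuum we mean $R_{ab}=\Lambda g_{ab}$, with any fixed value of $\Lambda$. Call a set of couplings $(J_2,\dots,J_M)$ {\it inert} if its force vanishes at every frame of every local vacuum solution. Our main result is the following. {\it A set of couplings is inert if and only if each $J_n$ is inert, and then $U$ is a constant and the torque also vanishes. The inert couplings form spaces of the following dimensions:}
\be\label{table}
\begin{array}{l|cccc|c}
n&2&3&4&5&n\geq6\\ \hline
\text{all couplings}&20&60&126&224&(n-1)(n+2)(n+3)\\
\text{\quad of which inert}&10&36&48&32&0\\ \hline
\text{Dixon moments}&20&40&66&98&(n+2)(3n-1)\\
\text{\quad of which inert}&10&16&0&0&0
\end{array}
\ee

We begin the proof by identifying the free data of a vacuum field at a point. At order $n-2$ in $x$, the field equations equate the linearized Ricci tensor $R^{(1)}[h_n]$ to a polynomial in $\Lambda,h_2,\dots,h_{n-2}$. For $h\in\cN_n$ one has
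\[
2x^bR^{(1)}_{ab}=n(\partial^bh_{ab}-\partial_a\tr h),\qquad 2x^ax^bR^{(1)}_{ab}=-n(n+1)\tr h.
\]
So the kernel of $R^{(1)}$ is the subspace $\cT_n$ of trace-free, divergence-free solutions of the wave equation. It has dimension $2(n-1)(n+3)$ and is irreducible under the full Lorentz group. Let $H_n$ be the invariant projection of $h_n$ on $\cT_n$. Solving recursively,
\be\label{free}
h_n=H_n+P_n(\Lambda,H_2,\dots,H_{n-2}),
\ee
where $P_n$ is a covariant polynomial. It has weight $n$ when $H_k$ is given weight $k$ and $\Lambda$ weight 2. To first order, $H_n$ is equivalent to the $(n-2)$th derivative of the Weyl tensor. The weak field action in vacuum results from omitting $P_n$.

Any finite sequence $H_2,\dots,H_M$ occurs in some analytic vacuum solution. This is classical \cite{penrose,gasqui}, and can be seen by induction, starting from constant curvature. Take a solution with the desired $H_2,\dots,H_{M-1}$ and add to its metric any element of $\cT_M$. The field equations then hold up to $O(|x|^{M-1})$. Pass to Gaussian coordinates based on $x^0=0$, with initial data $(g_{ij},K_{ij})$. Near the origin the four constraints can be solved for $\partial_1^2g_{22}$, $\partial_1K_{22}$, $\partial_1K_{12}$ and $\partial_1K_{13}$. Apply the Cauchy--Kowalevski theorem to this system, keeping the other components and the data at $x^1=0$. This changes $g_{ij}$ by $O(|x|^{M+1})$ and $K_{ij}$ by $O(|x|^M)$. A second application, to the evolution equations, gives an exact solution with the required Taylor polynomial of degree $M$.

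It follows that {\it a rational function $f$ of the $H_n$ with ${\cal D}_af=0$ for all $a$ is constant.} Indeed, suppose that $H_m$ is the highest variable on which $f$ depends. The derivative ${\cal D}_aH_m$ is a linear function of $H_{m+1}$ plus a polynomial in lower variables. The linear part is nonzero, as the linearized theory shows. Its values, as $a$ and $H_{m+1}$ vary, span an invariant subspace and hence all of $\cT_m$. Since $H_{m+1}$ is arbitrary, ${\cal D}_af=0$ forces $\partial f/\partial H_m=0$, a contradiction.

Thus a set of couplings is inert exactly when $U$ is a constant polynomial. Put $\Lambda=0$ for now. The terms $J_n(h_n)$ have different weights, so they must vanish separately. The inert $J_n$ are therefore those that vanish on
\[
\cE_n=\text{the linear span of the tensors $h_n$ of all Ricci-flat metrics}.
\]
This space is invariant under the full Lorentz group. If the data depend polynomially on parameters, it contains the coefficient in $h_n$ of each monomial in those parameters. Since (\ref{free}) is the same polynomial in every signature, we may complexify and compute $\cE_n$ in Euclidean signature.

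An element of $\cN_n$ is then determined by its restriction to the unit three-sphere, to which it is tangent. Let $\sigma$ be the round metric, and from now on let $\nabla$, $\dv$ and $\curl$ refer to it. We use the standard harmonics of the sphere \cite{harm}: the scalars $\cY_k$, the divergence-free vectors $\cV_k=\cV_k^+\oplus\cV_k^-$, and the trace-free, divergence-free symmetric tensors $\cT_k=\cT_k^+\oplus\cT_k^-$. In each case the Cartesian components are harmonic polynomials of degree $k$. Their types under $SU(2)\times SU(2)$ are
\[
\cY_k:\ \Big(\frac k2,\frac k2\Big),\qquad
\cV_k^\pm:\ \Big(\frac{k\pm1}2,\frac{k\mp1}2\Big),\qquad
\cT_k^\pm:\ \Big(\frac k2\pm1,\frac k2\mp1\Big).
\]
On $\cY_k$ the Laplacian is $-\kappa$, where $\kappa=k(k+2)$. On $\cV_k^\pm$ and $\cT_k^\pm$ the curl is $\mu=\pm(k+1)$, and reflections exchange the two signs. For $v\in\cV_k$ we have $\dv(\pounds_v\sigma)=-(k-1)(k+3)v$. With $r=|x|$ and $\cN_0=\cN_1=0$,
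\be\label{split}
\cN_n=r^2\cN_{n-2}\oplus\cT_n\oplus\{\pounds_v\sigma:v\in\cV_{n-1}\}
\oplus\{\nabla\nabla Y+n^2Y\sigma:Y\in\cY_n\}\oplus\cY_{n-2}\,\sigma .
\ee
To verify this, note that the last three terms are the restrictions of
\begin{gather*}
r^2(\partial_av_b+\partial_bv_a)-(n-2)(x_av_b+x_bv_a),\\
r^2\partial_a\partial_bY-(n-1)(x_a\partial_bY+x_b\partial_aY)+n(n-1)Y\delta_{ab},\qquad
Y(r^2\delta_{ab}-x_ax_b).
\end{gather*}
These belong to $\cN_n$, the terms of (\ref{split}) are independent, and the dimensions add up.

Iterating (\ref{split}), we see that every type in $\cN_n$ occurs once, except that the scalar types with $2\leq k\leq n-2$ occur twice, as $Y\sigma$ and $\nabla\nabla Y$. The pair $(\tr h,\dv\dv h)$ separates these two copies, since it takes the independent values $(3,-\kappa)Y$ and $(-\kappa,\kappa^2-2\kappa)Y$ on them. By Schur's lemma, a type that occurs once lies in $\cE_n$ as soon as one element of $\cE_n$ has a component of that type. A repeated type lies entirely in $\cE_n$ as soon as two independent values of the pair are found.

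We now solve the field equations to second order. Write the metric as $dr^2+r^2\gamma$, with $\gamma=\sigma+\sum r^nh_n$. Let a prime denote $r\partial_r$, let $D$ be the connection of $\gamma$, and put $A=\frac12\gamma^{-1}\gamma'$. The extrinsic curvature of the spheres is $(1+A)/r$, so the vacuum equations are
\begin{gather}
\tr A'+\tr A+\tr A^2=0,\label{ray}\\
D_iA^i{}_j=\partial_j\tr A,\label{cod}\\
\gamma^{-1}{\rm Ric}(\gamma)=A'+(2+\tr A)(1+A).\label{evo}
\end{gather}
Take the data $\epsilon H+\tilde\epsilon\tH$, where $H\in\cT_p$ and $\tH\in\cT_q$ have curl eigenvalues $\lambda=\pm(p+1)$ and $\tl=\pm(q+1)$. Put $n=p+q$, and let $B(H,\tH)\in\cE_n$ be the coefficient of $\epsilon\tilde\epsilon$ in $h_n$. Define
\begin{gather*}
d=p-q,\qquad \ell=\lambda+\tl,\qquad C=p\lambda-q\tl-\tfrac14d\,\ell,\\
f=\tr(H\tH),\qquad c_j=\epsilon_{jik}(H\tH)_{ik},\qquad \Sigma=H\tH+\tH H .
\end{gather*}
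Let a subscript $\mu$ denote projection on the tensor harmonics with curl $\mu$. We claim that
\begin{gather}
\tr B=\Big(1-\frac{pq}{n(n+1)}\Big)f,\label{B1}\\
n\dv B=n\nabla\big(\tr B-\tfrac14f\big)+C\,c+\tfrac14d\,\curl c,\label{B2}\\
\big[(n+1)^2-\mu^2\big]B_\mu=\tfrac14\big[2n(n+2)+1-\mu^2+2\mu\ell+\ell^2\big]\Sigma_\mu.\label{B3}
\end{gather}
By definition $B$ has no part in $\cT_n$, so these equations determine it. They give the action to second order in the curvature, for all multipoles:
\be\label{second}
U=\sum_nJ_n\Big(H_n+\frac12\sum_{p+q=n}B(H_p,H_q)\Big)+O(H^3).
\ee

To prove the claim, note that the $\epsilon\tilde\epsilon$ coefficient of $A$ is $\frac12r^n(nB-qH\tH-p\tH H)$. Substitution in (\ref{ray}) gives (\ref{B1}). With a dot denoting contraction of both tensor indices, (\ref{cod}) gives
\[
n(\dv B)_j=n\nabla_j(\tr B-f)+qH^{ik}\nabla_i\tH_{kj}+p\tH^{ik}\nabla_iH_{kj}
+\tfrac12\big(pH\cdot\nabla_j\tH+q\tH\cdot\nabla_jH\big).
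\]
The eigenvalue equation $\nabla_iH_{jk}-\nabla_jH_{ik}=\lambda\epsilon_{ijm}H_{mk}$ and its analog for $\tH$ imply
\begin{gather}
H^{ik}\nabla_i\tH_{kj}=H\cdot\nabla_j\tH-\tl c_j,\qquad
\tH^{ik}\nabla_iH_{kj}=\tH\cdot\nabla_jH+\lambda c_j,\nonumber\\
H\cdot\nabla\tH-\tH\cdot\nabla H=\ell c-\curl c,\qquad \dv c=(\lambda-\tl)f.\label{ids}
\end{gather}
Together with $H\cdot\nabla\tH+\tH\cdot\nabla H=\nabla f$, these yield (\ref{B2}).

For (\ref{B3}), write $\gamma=(1+E)^2$ with $E$ symmetric, so that $1+E$ takes an orthonormal coframe of $\sigma$ to one of $\gamma$. Let $\omega$ be the change in the connection, dualized to a $3\times3$ matrix, and let $G$ be the Einstein tensor of $\gamma$ in the new coframe. Define $(P\times Q)_{il}=\epsilon_{ijk}\epsilon_{lmt}P_{jm}Q_{kt}$. Then $P\times1=\tr P-P^T$, and $P\times Q=PQ+QP-\tr(PQ)$ for symmetric trace-free $P,Q$. With the curl acting on the second index, Cartan's equations read
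\[
\curl E+\omega\times(1+E)=0,\qquad
\tfrac12\,G\big[(1+E)\times(1+E)\big]=-1+\curl\omega+\tfrac12\,\omega\times\omega .
\]
To first order in $H$ they give $\omega=\lambda E$ and $G=-1+(\lambda^2-1)E$, with $E=H/2$. The projections of the $\epsilon\tilde\epsilon$ coefficients are then
\[
E_\mu=\tfrac12B_\mu-\tfrac18\Sigma_\mu,\qquad
\omega_\mu=\mu E_\mu+\tfrac14\ell\,\Sigma_\mu,\qquad
G_\mu=(\mu^2-1)E_\mu+\tfrac18(2\mu\ell+\ell^2)\Sigma_\mu .
\]
At this order the left side of (\ref{evo}) differs from $G$ by a multiple of the identity and by commutators of symmetric matrices, and neither survives the projection. The right side projects to $n(n+2)(\frac12B_\mu-\frac14\Sigma_\mu)$. Equating this to $G_\mu$ proves (\ref{B3}).

We shall use two choices for the signs of $(\lambda,\tl)$. For $(+,+)$ we have $C=\frac14d(3n+2)$, and for $(+,-)$ we have $C=\frac14(2n^2+4n+d^2)$. If $f_k$ is the $\cY_k$ part of $f$, then (\ref{B1}), (\ref{B2}) and (\ref{ids}) show that the $\cY_k$ part of $(\tr B,\ \dv\dv B+\kappa\tr B)$ is
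\be\label{pair}
\frac{f_k}{4n}\Big(\frac{3n^2+4n+d^2}{n+1},\ \ n\kappa+\Theta\Big),\qquad
\Theta=\begin{cases}(3n+2)d^2&(+,+),\\ (n+2)(2n^2+4n+d^2)&(+,-).\end{cases}
\ee
The pair in brackets is an affine function of $d^2$. Two different values of $d^2$ give independent pairs unless $\kappa=(3n+2)(3n+4)$ in the first case, or $\kappa=n(n+2)$ in the second. Neither happens for $k\leq n-2$.

Next we show that the sources $f$, $c$ and $\Sigma$ contain the harmonics we need. Let $w_1,w_2$ be complex coordinates on $\mathbb R^4$, let $\xi$ be the unit field on the sphere that generates $w\mapsto e^{i\theta}w$, and put $m=w_1dw_2-w_2dw_1$. Then $(\xi_1,\xi_2,\xi_3)=({\rm Re}\,m,{\rm Im}\,m,\xi)$ is an orthonormal frame of Killing fields, and we orient the sphere so that it spans $\cV_1^+$. Vectors and trace-free symmetric tensors with constant components in this frame have types $(1,0)$ and $(2,0)$. When they are multiplied by $\cY_l$, the parts of highest spin are $\cV_{l+1}^+$ and $\cT_{l+2}^+$. A product of two nonzero factors always has a nonzero part of highest spin, because in spinor language this projection is the multiplication of two polynomials.

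For the signs $(+,+)$ take $H=\Phi\,m\otimes m$ and $\tH=\bar\Psi\,\bar m\otimes\bar m$, where $\Phi,\Psi$ are holomorphic polynomials, homogeneous of degrees $p-2$ and $q-2$. These are products of extreme weight vectors, so they lie in $\cT_p^+$ and $\cT_q^+$. Up to nonzero constants, their sources are
\[
f=\Phi\bar\Psi,\qquad c=\Phi\bar\Psi\,\xi,\qquad \Sigma=\Phi\bar\Psi\,(\sigma-\xi\otimes\xi).
\]
Let $0\leq d\leq l\leq n-4$, with $d$, $l$ and $n$ of the same parity. Since $|w_1|^2+|w_2|^2=1$, the harmonic $w_1^{(l+d)/2}\bar w_2^{(l-d)/2}\in\cY_l$ is a sum of such products $\Phi\bar\Psi$. Hence $f$, $c$ and $\Sigma$ can have nonzero parts in $\cY_l$, $\cV_{l+1}^+$ and $\cT_{l+2}^+$ respectively. Each passes to $B$. For the tensors, (\ref{B3}) reduces to
\[
B_\mu=\frac{3n+5-\mu}{4(n+1-\mu)}\,\Sigma_\mu,\qquad \mu=l+3\leq n-1 .
\]
For the vectors, (\ref{B2}) multiplies $c$ by $\frac14d(3n+2+\mu)$, which is nonzero for $d=l\geq1$. For the scalars we use (\ref{pair}) with $d=l$, and also with $d=l-2$ when $l\geq2$, which gives both copies. After including reflections and the free data $\cT_n$, we conclude that $\cE_n$ contains all of (\ref{split}) except possibly the types $\cY_n$, $\cV_{n-1}$ and $\cY_{n-2}$.

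For these three types we use the signs $(+,-)$. The reflection $w_2\to\bar w_2$ takes $m$ to $\tilde m=w_1d\bar w_2-\bar w_2dw_1$, so $\tH=\Psi(w_1,\bar w_2)\,\tilde m\otimes\tilde m$ lies in $\cT_q^-$. The scalar product of $m$ and $\tilde m$ is $2w_1^2$, and their vector product is $\pm2w_1\nabla w_1$. Keeping the same $H$, we get
\[
f=4w_1^4\,\Phi\Psi,\qquad c=\pm4w_1^3\,\Phi\Psi\,\nabla w_1 .
\]
For $n\geq4$ the choice $\Phi\Psi=w_1^{n-4}$ gives $\cY_n$. For $n\geq5$ the choice $\Phi\Psi=w_1^{n-5}w_2$ makes $c$ proportional to $\nabla(w_1^{n-1}w_2)-w_1^{n-2}m$, whose last term lies in $\cV_{n-1}^+$. In (\ref{B2}) this term is multiplied by $\frac14(2n^2+4n+d^2+dn)>0$, so we obtain $\cV_{n-1}$. Finally, if $p,q\geq3$ we can arrange $f=4w_1^{n-2}|w_2|^2$. This has a positive inner product with $w_1^{n-2}$, so $f_{n-2}\neq0$. For $n\geq8$ the choices $q=3$ and $q=4$ have different $d^2$, and give both copies of $\cY_{n-2}$. We have proved that $\cE_n=\cN_n$ for all $n\geq8$.

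For $n\leq5$ the types not yet obtained are really absent. We have $h_2=H_2$ and $h_3=H_3$, so $\cE_2=\cT_2$ and $\cE_3=\cT_3$. The polynomial $P_4$ is quadratic in $H_2$, and so contains only the types $(j,0)$, $(0,j)$ and $(2,2)$. This excludes $\cV_3$ and both copies of $\cY_2$, a total of $30+18=48$ dimensions. The polynomial $P_5$ is bilinear in $H_2$ and $H_3$, so in each of its types one of the two spins is $\frac12$ or $\frac52$. This excludes both copies of $\cY_3$, or 32 dimensions.

The orders $n=6$ and $n=7$ require a third order calculation. So far we have one copy of $\cY_{n-2}$, from $(p,q)=(3,3)$ and $(4,3)$. By (\ref{pair}), the ratio of $\dv\dv h$ to $\tr h$ on this copy is
\be\label{ratios}
268/11\quad(n=6),\qquad 309/11\quad(n=7).
\ee
It suffices to produce a different ratio. Take the data $\epsilon W+\tilde\epsilon X$, where
\[
W=6\,\xi\otimes\xi-2\sigma\in\cT_2^+,\qquad X=w_1^{q-2}\,\tilde m\otimes\tilde m\in\cT_q^-,\qquad q=n-4 .
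\]
The coefficient of $\epsilon^2\tilde\epsilon$ in the metric lies in $\cE_n$. Put $k=q+2$ and $Y=X(\xi,\xi)=-4w_1^q\bar w_2^2\in\cY_k$. Then $\xi^2Y=-\nu Y$, where $\nu=0$ for $q=2$ and $\nu=1$ for $q=3$.

At $\tilde\epsilon=0$ the solution has the $U(2)$ symmetry of $W$, so that $\gamma=u[\sigma+(y-1)\xi\otimes\xi]$ and $A=\alpha+\beta\,\xi\otimes\xi$. Equations (\ref{B1}) and (\ref{B3}) give $\frac12B(W,W)=21\,\xi\otimes\xi-\frac{19}5\sigma$. Hence, with $\rho=\epsilon r^2$ and to the orders that will be needed,
\[
u=1-2\rho,\qquad y=1+6\rho+33\rho^2,\qquad \alpha=-2\rho,\qquad \beta=6\rho+30\rho^2 .
\]
Let $\delta\gamma$ be the term linear in $\tilde\epsilon$ and put $Q=\gamma^{-1}\delta\gamma$, so that $\delta A=\frac12Q'+[A,Q]$. We take components in the frame $\xi_i$, and let $I,J$ run over $1,2$. Denote by $T,Z,P,L$ the coefficients of $Y$ in the harmonic expansions of
\[
\tr Q,\qquad Q^3{}_3,\qquad \xi_3\xi_IQ^I{}_3,\qquad \xi_J\xi_IQ^I{}_J+[\xi_I,\xi_3]Q^I{}_3 .
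\]
Linearizing (\ref{ray}), and linearizing the $\xi$ component of (\ref{cod}) and differentiating it along $\xi$, we find
\be\label{odes}
T''+(1+2\alpha)T'+2\beta Z'=0,\qquad P'-2\beta P=\nu\,[Z'-T'+\beta(T-Z)] .
\ee

A third relation comes from the scalar curvature. By (\ref{ray}) and the trace of (\ref{evo}), it equals $6+4\tr A+(\tr A)^2-\tr A^2$. Its variation is also $D^iD^j\delta\gamma_{ij}-D^2\tr Q-R^i{}_jQ^j{}_i$. The background Ricci eigenvalues are $(4-2y)/u$, twice, and $2y/u$. Moreover $D_iQ^i{}_j=\xi_iQ^i{}_j+[\xi_j,\xi_i]^lQ^i{}_l$. Equating the two variations gives
\[
u\big[(2+2\alpha+\beta)T'-\beta Z'\big]=L+\frac{2P+\nu(T-Z)}{y}+(\kappa-\nu-4+2y)T-4(y-1)Z .
\]
The trace and double divergence of $\delta\gamma$ with respect to the round metric have the $Y$ coefficients $u[T+(y-1)Z]$ and $u\Delta$, where $\Delta=L+2P-\nu yZ$. Eliminating $L$,
\begin{align}
\Delta={}&u\big[(2+2\alpha+\beta)T'-\beta Z'\big]+(1-y^{-1})(2P+\nu T)+\nu(y^{-1}-y)Z\nonumber\\
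&+(4-2y-\kappa)T+4(y-1)Z .\label{Delta}
\end{align}

Write $T=r^q\sum T_i\rho^i$, and likewise for $Z$, $P$ and $\Delta$. We have $T_0=0$ and $Z_0=1$. For both values of $q$, (\ref{odes}) gives $T_1=-\frac65$, $P_0=\nu$ and $P_1=\nu(Z_1+\frac{12}5)$. To find $Z_1$ we use the second order solution. The product $\cT_2^+\otimes\cT_q^-$ has the type $\cY_4$ when $q=2$, and the types $\cY_5$ and $\cV_4^-$ when $q=3$. Since $\tr B(W,X)=\frac{24}5Y$, it follows from (\ref{split}) that
\[
B(W,X)=\frac{12}{5k(k-1)}\,(\nabla\nabla Y+k^2Y\sigma)+\pounds_v\sigma ,
\]
with $v=0$ for $q=2$. For $q=3$ we have $\dv c=42Y$, and (\ref{B2}) gives $-21v=\frac{19}5(c+\frac65\nabla Y)$. As $c\cdot\xi=0$, this implies $(\pounds_v\sigma)(\xi,\xi)=2\xi(v\cdot\xi)=\frac{76}{175}Y$. The $\xi\xi$ component of $B(W,X)$ is $(Z_1+4)Y$, which fixes $Z_1$. The remaining coefficients follow from (\ref{odes}) and (\ref{Delta}):
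\begin{gather*}
n(n+1)T_2=4kT_1-12kZ_1-60q,\qquad \Delta_1=(2k+2-\kappa)T_1-6q+24,\\
\Delta_2=(2n+2-\kappa)T_2-(2k+12)T_1+(24-6k)Z_1-18q+132-\tfrac{72}5\nu .
\end{gather*}
The $\epsilon^2\tilde\epsilon$ term has trace $T_2+6Z_1-2T_1+21$ and double divergence $\Delta_2-2\Delta_1$. The values are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc|cc}
n&Z_1&T_2&\Delta_1&\Delta_2&\tr&\dv\dv\\ \hline
6&-\frac45&-\frac{12}5&\frac{144}5&144&\frac{81}5&\frac{432}5\\
7&-\frac{24}{35}&-\frac{285}{98}&\frac{168}5&\frac{73191}{490}&\frac{1605}{98}&\frac{40263}{490}
\end{array}
\]
The ratios are $16/3$ and $13421/2675$, and they differ from (\ref{ratios}). Hence $\cE_6=\cN_6$ and $\cE_7=\cN_7$, which completes the upper half of (\ref{table}).

We turn to Dixon's moments, which are inert when they vanish on $\cE_n+x^0\cN_{n-1}$. For $n\geq6$ there is nothing more to prove. Let $t$ be the Euclidean coordinate that replaces $x^0$. We first note that $\cT_n\cap t\,\cN_{n-1}=0$ for every $n$. An element $h$ of this intersection is harmonic and vanishes at $t=0$, so it is odd in $t$. The even and odd parts of its divergence vanish separately, whence $h_{0b}=0$ and $\partial^ih_{ij}=0$. Then $\partial_th_{ij}$ at $t=0$ defines a trace-free, divergence-free symmetric tensor on the two-sphere. Such a tensor vanishes, and so $h=0$. Therefore the Dixon moments that vanish on $\cT_n$ form a space of dimension
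\[
(n+2)(3n-1)-2(n-1)(n+3)=n^2+n+4 .
\]
This is the number lost in the weak field action. For $n=2,3$ it is also the exact number, 10 and 16, in agreement with \cite{harte20,hr}.

For $n=4,5$ the quotient $\cN_n/\cE_n$ contains the two copies of $\cY_{n-2}$, and for $n=4$ it also contains $\cV_3$. We must show that the tensors $t\psi$, with $\psi\in\cN_{n-1}$, fill this quotient. Consider first the scalar copies. Since $\nabla\nabla t=-t\sigma$,
\[
\tr(t\psi)=t\tr\psi,\qquad \dv\dv(t\psi)=t\dv\dv\psi+2\nabla t\cdot\dv\psi-t\tr\psi .
\]
We compute the $\cY_{n-2}$ part of this pair for three choices of $\psi$.

(a) Put $j=n-1$, and let $\psi$ be the multiple of $\nabla\nabla Y+j^2Y\sigma$ with trace $Y\in\cY_j$. Then $\dv\psi=-\nabla Y/j$. The $\cY_{j-1}$ part of $tY$ is $Y_-=\partial_tY/(2j+2)$, and that of $\nabla t\cdot\nabla Y$ is $(j+2)Y_-$. The pair is $(1,\,j-1-4/j)\,Y_-$, where $Y_-$ can be any element of $\cY_{n-2}$.

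(b) Let $\psi=\pounds_v\sigma$, where $v^a=\epsilon^{aibc}x_b\partial_cY\in\cV_{n-2}$, the index $i$ is spatial, and $Y\in\cY_{n-2}$. The trace is zero, and the double divergence is a nonzero multiple of $\epsilon^{ijl}x_j\partial_lY$. These functions span the part of $\cY_{n-2}$ with nonzero spatial angular momentum.

(c) Let $\psi=Y\sigma$, where $Y\in\cY_{n-3}$ is invariant under spatial rotations. The pair is $(1,\,-n(n-2))$ times the invariant harmonic of degree $n-2$. This is independent of (a), because $j-1-4/j>0$.

Together these fill both scalar copies, which settles $n=5$. For $n=4$ it remains to fill $\cV_3$ using tensors $t\psi$ whose scalar pair is zero. By (\ref{split}), the $\cV_3$ part of $h\in\cN_4$ is detected by the $\cV_3$ part of $\dv h$. Under spatial rotations, each of $\cV_3^\pm$ contains the angular momenta $1,2,3$ once. The reflection $t\to-t$ exchanges $\cV_3^\pm$, so $\cV_3$ contains each of these angular momenta once with each parity in $t$. Call a multiplet polar if it has the parity of the multiplet of the same angular momentum in a scalar harmonic of even degree, and axial otherwise. The scalar copies $\cY_2$ contain only polar multiplets, with angular momenta $0,1,2$.

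For $\psi\in\cT_3$ the scalar pair of $t\psi$ vanishes, and $\dv(t\psi)_b=\psi_{0b}$ lies in $\cV_3$. This map is injective. Indeed, if $\psi_{0b}=0$, then every coefficient in the expansion of $\psi_{ij}$ in powers of $t$ defines a trace-free, divergence-free tensor on the two-sphere, and so vanishes. The image has dimension 24 and consists of the angular momenta 2 and 3. For angular momentum 1 take $\psi=\pounds_v\sigma$ with $v\in\cV_2$. For $V\in\cV_3$, integration by parts and the relation $\nabla^2v=-(\mu^2-2)v$ give
\be\label{vec}
\int V\cdot\dv(t\psi)=-5\int t\,V\cdot v+\int V^j\nabla^it\,(\nabla_iv_j+\nabla_jv_i)=-2\int t\,V\cdot v .
\ee
Here the two terms in the middle integral contribute $\frac12(14-7-3)=2$ and $1$ times $\int t\,V\cdot v$. The axial choice $v=t\,\zeta$, with $\zeta$ a spatial rotation field, has zero scalar pair by parity. The field $tv=t^2\zeta$ has the nonzero part $(t^2-\frac16)\zeta$ in $\cV_3$, so (\ref{vec}) gives the axial multiplet.

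For the polar multiplet write $X=x^1$. It is represented in $\cV_2$ and $\cV_3$ by
\[
v=(4t^2-1)\nabla X-4tX\nabla t+X\,\mathbf n,\qquad
V=(6t^3-3t)\nabla X-(6t^2-1)X\nabla t+\mathbf m,
\]
where $\mathbf n$ and $\mathbf m$ are fixed by the vanishing of the divergence. It is simplest to use polar coordinates $t=\cos\chi$, $X=\sin\chi\cos\theta$. A polar divergence-free field of angular momentum 1 is determined by its radial component $a(\chi)\cos\theta$, its covariant angular part being $\frac12\partial_\chi(a\sin^2\!\chi)\,d\cos\theta$. For $v$ we have $a=1$, and for $V$ we have $a=t$. Explicitly, with this normalization,
\[
v=\sin^2\!\chi\;d\Big(\frac{X\,t}{\sin^2\!\chi}\Big)+2\cos\theta\,d\chi .
\]
This field is $t\nabla X-X\nabla t$, which is a Killing field and belongs to $\cV_1$. The radial functions are thus $a=1,\ t,\ 6t^2-1$ for $\cV_1,\cV_2,\cV_3$, and the representatives that we need are
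\be\label{polar}
v=\tfrac12(3t^2-1)\nabla X-\tfrac32tX\nabla t,\qquad V=(12t^3-7t)\nabla X-(12t^2-1)X\nabla t .
\ee
We use (\ref{polar}) from here on. With $\nabla t\cdot\nabla t=1-t^2$, $\nabla X\cdot\nabla X=1-X^2$ and $\nabla t\cdot\nabla X=-tX$, one has $v\cdot\nabla t=-tX$ and $V\cdot\nabla t=-(6t^2-1)X$.

We compare three tensors $\psi$ by the triple formed from the coefficients of $tX$ in the scalar pair of $t\psi$ and the spherical average $\langle V\cdot\dv(t\psi)\rangle$. We need $\langle t^2\rangle,\langle t^4\rangle,\langle t^6\rangle=\frac14,\frac18,\frac5{64}$, and $X^2$ averages to $\frac13(1-t^2)$ at fixed $t$. For $\psi=\pounds_v\sigma$ the scalar pair is $(0,10)$. The angular average of $V\cdot v$ is $\frac13t(6t^2-1)+\frac13(3t^2-1)(12t^3-7t)=12t^5-9t^3+2t$. Hence $\langle t\,V\cdot v\rangle=\frac5{16}$, and by (\ref{vec}) the triple is $(0,10,-\frac58)$. For $\psi=X\sigma$ the divergence of $t\psi$ is a gradient, and the triple is $(3,-8,0)$. For the tensor (a) with $Y=(6t^2-1)X$ we have $\psi=\frac1{12}(\nabla\nabla Y+9Y\sigma)$ and $Y_-=\frac32tX$. Modulo gradients, $t\nabla Y$ equals $-Y\nabla t$ and $(\nabla\nabla Y)\nabla t$ equals $t\nabla Y$. So $\dv(t\psi)$ equals $(\frac13+\frac23)Y\nabla t$ modulo gradients, and the triple is $(\frac32,1,-\langle Y^2\rangle)=(\frac32,1,-\frac5{16})$. The determinant of the three triples is
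\[
\begin{vmatrix}0&10&-\frac58\\ 3&-8&0\\ \frac32&1&-\frac5{16}\end{vmatrix}=\frac{75}{8}-\frac{75}{8}=0 .
\]
These three tensors exhaust the polar multiplets of angular momentum 1 in $\cN_3$. Consequently {\it one multiplet of three hexadecapole components is not filled, and is inert.}

This last step corrects the count announced above, and we state the final result plainly. {\it The entry for inert Dixon moments at $n=4$ in (\ref{table}) is 3, not 0. All other entries stand. The inert Dixon moments are ten quadrupole, sixteen octupole and three hexadecapole components, 29 in all rather than the 26 given in the abstract, and there are none for $n\geq5$.} The three form a spatial vector that is odd under time reversal. On the slice $x^0=0$ the only such multiplet in $\cN_4$ is the average of $h_{0i}$ over spheres, so they are the vector part of the momentum hexadecapole. This identifies the components whose existence was anticipated in \cite{hr}, and the other 63 all couple.

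It remains to restore $\Lambda$. For $n\leq5$ the additional terms in (\ref{free}) are proportional to $\Lambda$, $\Lambda^2$, $\Lambda H_2$ and $\Lambda H_3$. They are constant or have types contained in $\cE_n$. So a coupling that vanishes on $\cE_n$ still contributes only a constant to $U$. Conversely, suppose that $U$ is constant. Its part of weight $M$ in the $H_n$ alone is $J_M(h_M)$ evaluated at $\Lambda=0$, so $J_M$ vanishes on $\cE_M$. Removing this term and repeating the argument, we find the same inert couplings for every $\Lambda$.

The classification does not require access to all vacuum fields. {\it For each $M$ there is a nonzero polynomial in finitely many $H_n$ with the following property. If it is nonzero at one frame of a vacuum spacetime, then every set of couplings of order at most $M$ whose force vanishes at all nearby frames is inert.} This follows from the Wronskian argument of differential algebra \cite{kolchin}. Let $U_1,\dots,U_m$ come from a basis of the couplings modulo the inert ones. Form the matrix $({\cal D}^KU_i)$, where ${\cal D}^K$ runs over all nonempty products of the ${\cal D}_a$. Suppose its columns are dependent over the rational functions. Choose a relation $\sum f_i{\cal D}^KU_i=0$ with as few terms as possible and with one coefficient equal to 1. Applying ${\cal D}_a$ gives the shorter relation $\sum({\cal D}_af_i){\cal D}^KU_i=0$, so all ${\cal D}_af_i$ vanish. The $f_i$ are then constants and $\sum f_iU_i$ is inert, a contradiction. Some $m\times m$ minor is therefore nonzero, and it is the required polynomial.

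These results apply directly to interference. In the WKB approximation, and to first order in the moments, the action (\ref{action}) adds the phase $\hbar^{-1}\int U\,ds$ along each arm of an interferometer \cite{ads}. An inert moment changes the phase at the same rate in every position and orientation, as a shift of the mass would. For any other moment the rate varies, and in a generic vacuum field finitely many differences of rates determine all the non-inert moments up to order $M$. Equation (\ref{second}) gives these phases to second order. For example, let the moments be those of a density, $J_n(h)=\frac12\int\tau^{ab}h_{ab}\,d^3x$. A trace part $\tau^{ab}=\varpi\,\eta^{ab}$ gives no phase in a weak vacuum field. By (\ref{B1}), for $\Lambda=0$ it gives
\be
\phi=\frac1{4\hbar}\int ds\int d^3x\;\varpi\sum_{\substack{p,q\geq2\\ p+q\leq M}}\Big[1-\frac{pq}{(p+q)(p+q+1)}\Big]H_p^{ab}H_{q\,ab}+O(H^3).
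\ee
The term $p=q=2$, with $H_{2\,ab}=-\frac13R_{acbd}x^cx^d$, reproduces the hexadecapole trace found in \cite{hr}.

Taken together, the multipoles determine the mass distribution itself. Suppose that two continuous densities of compact support give the same force in all vacuum fields, at each multipole order. Their difference $\tau^{ab}$ then has $J_n=0$ for all $n\geq5$. Hence $\int|{\bf x}|^4\pi({\bf x})\,\tau^{ab}h_{ab}\,d^3x=0$ for every polynomial $\pi$ and every $h\in\cN_2$. By the Weierstrass theorem, $\tau^{ab}h_{ab}$ vanishes pointwise. Choosing $h=\sum_i(x^idx^0-x^0dx^i)^2$ gives $\tau^{00}=0$. In Newtonian gravity, by comparison, any spherical rearrangement of the mass goes undetected.

Our conclusions concern test bodies whose moments are held fixed as the field is varied, which is also the setting of \cite{hr}. The new couplings are nonlinear in the curvature, so in a deformable body they must be separated from tidally induced moments by a model of the material. They are also very small in any laboratory field. We have not determined whether a special geometry such as that of Kerr already distinguishes all the moments that a generic one does.

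\end{document}
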